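# Order-Optimal Online Coded Caching with Arbitrary Request Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server is connected by a shared link to $n$ users. Each user has a cache of $M$ files, which it can update only from what the server broadcasts. Requests arrive slot by slot and follow no statistical model. For one user this is the paging problem, whose competitive ratio is classical. For several users with coded delivery, earlier guarantees either assume a request distribution or compare with a restricted class of static placements. We determine the optimal competitive ratio within universal constant factors, for all $n$ and $M$ and large libraries. Against the best code that knows in advance which files will be requested in every slot, but not by whom, the ratio is
$$\Theta\Big(\log 2M+\sqrt{\min\{M,\log 2n\}}\Big).$$
If the benchmark has half the memory, the first term disappears and the second remains. Against a code that also knows who makes each request, the ratio is $\Theta(n\log M)$ for $M\ge2$. All bounds allow arbitrary coded placement and nonlinear delivery. The order-optimal scheme uses random fractional caching, with fractions that decay over time and a threshold recomputed in each slot.

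## I. Introduction

The popularity of video content changes quickly, and in ways that are hard to predict. Caches must therefore be refreshed while the network operates, over the same link that serves the requests. For a single cache, competitive analysis handles this uncertainty: it compares an online policy, on every request sequence, with the best policy chosen in hindsight.

When many caches share a broadcast link, coded multicasting can reduce the load by a factor that grows with the size of the network [2], [3]. This gain depends on placing the right fraction of each file in the caches beforehand. We ask how much of it survives when nothing is known about future requests.

### A. Related work

In paging, the optimal competitive ratio is $M$ for deterministic policies [9] and $\Theta(\log M)$ for randomized ones [10]. Against a benchmark with cache size $h\le M$, the randomized ratio is $\Theta(\log\frac{2M}{M-h+1})$ [11]. Paging with several caches is studied in [14], without coded multicasting.

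Coded caching with a known popularity distribution was introduced in [4]. Ji, Tulino, Llorca and Caire [1] proved order-optimality for Zipf demands. They cache a random fraction of each file above a popularity threshold, serve these files by coded multicast, and send the others uncoded. Their key observation is that the threshold must depend on the aggregate demand and on the memory. Their converse uses a genie to reduce the demands to a group of users with distinct requests. Arbitrary distributions were treated in [5].

The closest work is by Pedarsani, Maddah-Ali and Niesen [6], who introduced the online model used here. They approximate the optimal rate when requests are uniform over a set of popular files that evolves as a particular Markov chain. To our recollection, the survey [7] lists competitive guarantees for individual request sequences as an open question. Nayak, Reddy and Karamchandani [8] allow arbitrary sequences and obtain sublinear regret. Their benchmark is a static placement that caches one subset of files uniformly. We know of no earlier competitive analysis against unrestricted time-varying codes.

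### B. Contributions

1. We turn the threshold idea of [1] into an online scheme, *Ticket-based Random Caching* (TRC), which needs no popularity information.
2. We extend the genie-aided approach across time. This gives a lower bound on the cost of every code on every sequence of requested files.
3. We show that TRC has the optimal competitive ratio up to a constant factor. In contrast to paging, no constant factor of extra memory makes this ratio bounded.
4. We also determine the ratio against a fully clairvoyant benchmark. There, serving the users separately is order-optimal.

Several ingredients are borrowed. The coded delivery is from [3], and refilling all caches from an uncoded broadcast is from [6]. The eviction clock follows Young [12], and the exponential eviction profile follows Bansal, Buchbinder and Naor [13]. Lemma 3 is related to the entropy bounds for priority encoding [15] and harmonic broadcasting [16].

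Section II gives the model, Section III the scheme, and Section IV the lower bound on the benchmark. Section V establishes order-optimality. Sections VI and VII discuss the results, and the proofs are in the appendices.

## II. Network Model and Problem Formulation

The library consists of $m$ independent uniform files $W_1,\dots,W_m$ of $F$ bits each. We write $W_A=(W_f)_{f\in A}$. All caches are initially empty. Slot $t=1,2,\dots$ proceeds as follows.

1. Each of the $n$ users requests one file. The request vector is revealed to all parties.
2. The server broadcasts a codeword $X_t$, a function of the library with values in a prefix-free set.
3. User $u$ decodes its file without error from $X_t$ and its cache $Z_u^t$.
4. User $u$ computes its new cache $Z_u^{t+1}$, of $MF$ bits, from $X_t$ and $Z_u^t$.

All these functions may depend on the requests so far and on common randomness. They are otherwise arbitrary. A *scheme* is a family of such codes indexed by $F$. Its cost on a finite request sequence $\sigma$ is
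$$\mathrm{cost}(\sigma)=\limsup_{F\to\infty}\frac1F\sum_t\mathbb E|X_t|.$$

Let $\sigma^\pi$ be obtained from $\sigma$ by permuting the entries of the $t$-th request vector by $\pi_t$, where the $\pi_t$ are independent uniform permutations.

**Definition 1.** The *anonymous* and *clairvoyant* benchmarks are
$$\mathrm{OPT}_h(\sigma)=\inf\mathbb E\,\mathrm{cost}(\sigma^\pi),\qquad \mathrm{OPT}^{\rm cl}_h(\sigma)=\inf\mathrm{cost}(\sigma),$$
where the infima are over all schemes with cache size $h$. ◊

Both infima are taken after $\sigma$ is fixed. The anonymous benchmark thus knows the exact number of requests for every file in every future slot. As usual in coded caching, it does not know which user will request which file.

**Definition 2.** The optimal competitive ratio $\rho^*$ is the infimum of all $\rho$ for which some scheme with cache size $M$ and some constant $c$ satisfy $\mathrm{cost}(\sigma)\le\rho\,\mathrm{OPT}_h(\sigma)+c$ for all $\sigma$. Replacing $\mathrm{OPT}_h$ by $\mathrm{OPT}^{\rm cl}_h$ defines $\rho^{\rm cl}$. ◊

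Throughout, $1\le h\le M$ are integers and $g=M-h+1$. All constants hidden in $O,\Omega,\Theta$ are universal.

## III. Ticket-Based Random Caching and Coded Delivery

Set $C_1=10^4$ and
$$\gamma=\Big\lceil\sqrt{\min\{M,\log_2 2n\}}\Big\rceil,\quad \Gamma=2^\gamma,\quad \kappa=32C_1\gamma,\quad \eta=\frac gM,\quad T=\ln\Big(1+\frac1\eta\Big)+\gamma .$$

### A. Caching Placement

Each bit has a fixed label $(\xi_0,\xi_1,\dots,\xi_n)$. In every file the labels are equidistributed over $\{1/Q,2/Q,\dots,1\}^{n+1}$, where $Q\to\infty$ slowly with $F$. The $o(F)$ leftover bits are never cached and are sent uncoded when requested.

The scheme keeps a real-valued *clock*. It starts at $0$ and runs only between slots, in order to free memory. Its value $\Lambda_t$ during slot $t$ is the *stamp* of that slot. The caches hold two kinds of content.

*Tracked files.* In every slot one file is *refreshed*. The *age* $a_f$ of file $f$ is the clock time since its last refresh, or $\infty$ if there was none. The file is *tracked* if $a_f<T$. Put
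$$\delta(a)=\min\{1,\eta(e^a-1)\}.$$
Of a tracked file $f$, user $u$ stores the bits with $\xi_0\le1-\delta(a_f)$ or $\xi_u\le1/2$.

*Tickets.* A ticket $(f,\lambda,\ell)$ consists of a file $f$, a stamp $\lambda$ and a *scale* $\ell\in\{1,2,4,\dots\}$. Its *value* at clock time $\lambda+\tau$ is
$$\frac{1\{\tau<4\Gamma\ell\}}{\kappa\max\{1,\tau,\ell/\Gamma\}}.\tag{1}$$
Unless the ticket has been declared *void*, user $u$ stores the bits of $f$ whose label $\xi_u$ is at most this value.

Let $v$ be the total value of all tickets, void ones included, and define
$$\mu=\sum_{f\text{ tracked}}\Big(1-\frac{\delta(a_f)}2\Big)+v\,1\{v>1\}.\tag{2}$$
As the clock runs, $\mu$ is nonincreasing, right-continuous and eventually zero.

### B. Coded Delivery

**Lemma 1** ([3])**.** *Consider some of the requests, and the bits whose label $\xi_0$ lies in an interval of length $w$. Suppose that, of these bits of the requested files, every user $u$ stores those with $\xi_u\le p$. Then all these bits can be delivered at cost at most $w(1-p)/p$.*

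*Proof.* See Appendix A. ∎

**Algorithm 1 (TRC, slot $t$).** Ties are broken by file index.

1. Let $\varphi_t$ be the requested file of largest age, let $a_t$ be its age, and put $\delta_t=\delta(a_t)$. Serve the tracked requested files by Lemma 1, with $p=1/2$, on the bits with $\xi_0>1-\delta_t$. Send these bits of $\varphi_t$ uncoded.
2. Let $D$ be the set of requested files that are not tracked. If $D=\emptyset$, go to Step 5. Let $U(\ell)$ be the set of files in $D$ with no ticket of value at least $1/(4\kappa\ell)$. Let $\ell_t$ be the largest scale with $|U(\ell_t)|\ge\kappa\ell_t$, or $\ell_t=1/2$ if there is none.
3. Put $p=1/(8\kappa\ell_t)$. Serve by Lemma 1 the files in $D$ that have a non-void ticket of value at least $p$. Send the other files in $D$ uncoded.
4. If $\ell_t\ge1$, choose $\kappa\ell_t$ files from $U(\ell_t)$. Send each such file $f$ uncoded and issue the ticket $(f,\Lambda_t,\ell_t)$. These tickets form a *batch*.
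5. Refresh $\varphi_t$. Run the clock until $\mu\le M$. If then $v\le1$, declare all existing tickets void. The users keep the bits prescribed in Section III-A.

### C. Achievable Cost

Let $N_{\rm T}$ be the number of tickets issued. Call slot $t$ an *entry* of $\varphi_t$ if $a_t\ge T$, and let $N_{\rm E}$ be the number of entries.

**Theorem 1.** *TRC is a scheme with cache size $M$, and on every sequence*
$$\mathrm{cost}(\sigma)\le2\sum_t\delta_t+19N_{\rm T}+9\kappa N_{\rm E}.\tag{3}$$

*Proof.* See Appendix A. ∎

*Remarks:*

1. Steps 2 and 3 are the online form of the threshold in [1]. They balance the cost $1/p$ of coded multicast against the number of requested files cached at a fraction below $p$.
2. A ticket is useful for about $2\gamma$ consecutive scales. Widening this range raises the delivery cost in proportion to $\gamma$. Narrowing it may force a file to be sent $(\log n)/\gamma$ times. This tradeoff produces the square root.
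3. The clock, ages and tickets depend only on the sets of requested files. They are therefore the same for $\sigma$ and $\sigma^\pi$.

## IV. Cost Lower Bound

Fix $\sigma$ and any code with cache size $h$, and run this code on $\sigma^\pi$. In this section $X_t$ and $Z_u^t$ refer to that code. Put $R_t=\mathbb E|X_t|/F$ and $R=\sum_tR_t$. Entropies are divided by $F$ and conditioned on all randomness other than the library.

The first lemma lets a genie assign chosen requests to a random group of users.

**Lemma 2.** *Let $f_1,\dots,f_r$ be distinct files requested in slot $t$. Let $u_1,\dots,u_r$ be uniformly random distinct users, independent of the run. There is a "test codeword" $X'$ with $H(X')\le R_t$ such that each $W_{f_i}$ is a function of $(X',Z^t_{u_i})$.*

The second lemma adds up cut-set bounds over many time scales without counting any codeword twice. A family of intervals is *laminar* if any two are nested or disjoint.

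**Lemma 3.** *Let $(Y_e)$ be finitely many random variables, each with a real stamp and a set $B_e$ of files. Let $\mathcal P$ be a finite set of pairs $(J,f)$, where the "window" $J$ is a nonempty interval and $f$ is a file. Suppose that:*

1. *the windows are laminar, and distinct pairs with the same file have disjoint windows;*
2. *for $(J,f)\in\mathcal P$, the file $W_f$ is a function of the $Y_e$ with stamp in $J$, and $f\notin B_e$ for all these $e$.*

*Then $|\mathcal P|\le\sum_eH(Y_e\mid W_{B_e})$.*

*Proof of Lemmas 2 and 3.* See Appendix B. ∎

Now run TRC on $\sigma$, and let $\Lambda$ be its final clock value. Integrals $\int\cdot\,ds$ are over $(0,\Lambda]$. Let $B(s)$ be the set of files refreshed in a slot with stamp in $(s-T,s)$. This is the tracked set when the running clock passes $s$. Define
$$\psi_t(A)=\frac1n\sum_uH(Z_u^t\mid W_A),\qquad \Psi=\sum_t\int_{\Lambda_t}^{\Lambda_{t+1}}\psi_{t+1}(B(s))\,ds .$$
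Thus $\Psi$ measures the memory that the code spends outside the files tracked by TRC.

**Theorem 2.** *Every code with cache size $h$ satisfies*
$$\int\big(|B(s)|-h\big)\,ds+\Psi\le2TR,\tag{4}$$
$$N_{\rm T}\le C_1\big(\kappa R+\Psi+\gamma N_{\rm E}\big).\tag{5}$$

*Proof.* See Appendix C. ∎

The term $\Psi$ appears on opposite sides of (4) and (5). This is why TRC needs no more memory than the benchmark.

## V. Order-Optimality

### A. Anonymous benchmark

**Theorem 3.** *For all $n,m,M,h$ and every sequence $\sigma$, TRC satisfies*
$$\mathrm{cost}(\sigma)\le O\Big(\log\frac{2M}g+\sqrt{\min\{M,\log 2n\}}\Big)\,\mathrm{OPT}_h(\sigma).$$

*Proof.* See Appendix D. ∎

**Theorem 4.** *If $m\ge5Mn$, then*
$$\rho^*=\Omega\Big(\log\frac{2M}g+\sqrt{\tfrac hM\min\{M,\log 2n\}}\Big).$$
*This holds even if the online scheme is charged only its average cost on $\sigma^\pi$.*

*Proof.* See Appendix E. ∎

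**Corollary 1.** *If $m\ge5Mn$ and $M/2\le h\le M$, then TRC is order-optimal and*
$$\rho^*=\Theta\Big(\log\frac{2M}{M-h+1}+\sqrt{\min\{M,\log 2n\}}\Big).$$

### B. Clairvoyant benchmark

**Theorem 5.** *If $m\ge2M$ and $\max\{2,M/2\}\le h\le M$, then*
$$\rho^{\rm cl}=\Theta\Big(n\log\frac{2M}{M-h+1}\Big).$$
*The upper bound is attained by serving the users separately.*

*Proof.* See Appendix F. ∎

## VI. Discussion

By Theorem 5, the clairvoyant benchmark cannot distinguish coded multicasting from unicasting. The anonymous benchmark retains the multicasting gain, and Theorem 3 then has two direct consequences.

First, suppose the cost of a scheme depends only on how many users request each file in each slot. Its cost on $\sigma$ is then at least $\mathrm{OPT}_h(\sigma)$. So TRC competes, sequence by sequence, with every such scheme, even one tuned in hindsight.

Second, suppose $\sigma$ is random and has the same law as $\sigma^\pi$. Then every scheme with cache size $h$ has expected cost at least $\mathbb E\,\mathrm{OPT}_h(\sigma)$. This covers the request models of [1] and [6], and conditionally i.i.d. requests under any time-varying popularity. TRC need not know the model.

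The results are scaling laws. The constants are very large and have not been optimized. The file size grows exponentially with $n$, as in [3]. For $h=o(M)$, the square-root terms of Theorems 3 and 4 differ by a factor $\sqrt{M/h}$, and we leave that regime open.

## VII. Conclusions

We determined the competitive ratio of online coded caching, up to constants, for both benchmarks. For the anonymous benchmark it is the sum of two terms. The logarithmic term is the paging penalty for not knowing which files to keep. The square-root term is the penalty for not knowing at which fraction to keep them. Uncoded random placement with an adaptive threshold attains both.

## Appendix A: Proof of Lemma 1 and Theorem 1

For Lemma 1, let $r$ users be served. For each nonempty set $S$ of them and each $u\in S$, take the bits wanted by $u$ for which $\xi_{u'}\le p$ holds, among the served users $u'$, exactly on $S\setminus\{u\}$. Send the XOR of these $|S|$ strings. Each user in $S$ knows all of them but its own. The cost is
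$$w\sum_{j=1}^r\binom rjp^{j-1}(1-p)^{r-j+1}\le w\frac{1-p}p .$$

For Theorem 1, the prescribed cache content grows only at a refresh or a new ticket. In both cases the required bits have just been sent uncoded. After Step 5 the stored content is at most $\mu\le M$. Since $M\ge1$, (2) also gives
$$v\le M\quad\text{at the start of every slot.}\tag{6}$$

In Step 1, all users already hold the bits with $\xi_0\le1-\delta_t$ of every tracked requested file. So this step completes those requests, at cost at most $2\delta_t$.

The void tickets always have total value at most $1$, because this held at the latest voiding and values only decrease. A file sent uncoded in Step 3 either lies in $U(2\ell_t)$ or has a void ticket of value at least $p$. Hence Step 3 costs at most $2\kappa\ell_t+1/p+1/p=18\kappa\ell_t$.

If $\ell_t\ge1$, Steps 3 and 4 therefore cost at most $19$ per ticket issued. If $\ell_t=1/2$, they cost at most $9\kappa$, and the slot is an entry because $D\ne\emptyset$. ∎

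## Appendix B: Proof of Lemmas 2 and 3

For Lemma 2, fix one position of each $f_i$ in the $t$-th vector of $\sigma$. Choose $\pi'$ uniformly among the permutations that send these positions to $u_1,\dots,u_r$. Then $\pi'$ is uniform and independent of the run. Let $X'$ be the codeword the server would send in slot $t$ if $\pi_t$ were replaced by $\pi'$. It has the same expected length as $X_t$, and it lets $u_i$ decode $W_{f_i}$.

For Lemma 3, write $e\in J$ if the stamp of $Y_e$ lies in $J$, and put $Y_J=(Y_e)_{e\in J}$. Let $N(J)$ count the pairs whose window is contained in $J$. Let $G(J)$ consist of the files of these pairs together with $\bigcup_{e\in J}B_e$. We show by induction on the windows that
$$N(J)+H(Y_J\mid W_{G(J)})\le\sum_{e\in J}H(Y_e\mid W_{B_e}).\tag{7}$$

Let $A$ be the set of files paired with $J$ itself. Let $J_1,\dots,J_r$ be the maximal windows strictly inside $J$, and put $G'=G(J)\setminus A$. By the hypotheses, $G'$ contains every $G(J_i)$ and every $B_e$ with $e\in J$. The files $W_A$ are a function of $Y_J$ and are independent of $W_{G'}$. Therefore
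$$|A|+H(Y_J\mid W_{G(J)})=H(Y_J\mid W_{G'})\le\sum_iH(Y_{J_i}\mid W_{G(J_i)})+\sum_{e\in J\setminus\bigcup_iJ_i}H(Y_e\mid W_{B_e}).$$
Adding (7) for the $J_i$ gives (7) for $J$. Summing (7) over the maximal windows proves the lemma. ∎

## Appendix C: Proof of Theorem 2

### A. Proof of (4)

Let $A_a=\{f:a_f<a\}$, and consider the potential $\Phi=\int_0^T\psi(A_a)\,da$, where $\psi$ is the current $\psi_t$. It starts at zero and is nonnegative. We follow its change in three steps.

*Refresh.* Lemma 2 with $r=1$ gives $\frac1n\sum_uH(W_{\varphi_t}\mid Z_u^t)\le R_t$. For $\varphi_t\notin A$, independence of the files then gives
$$\psi_t(A)-\psi_t(A\cup\{\varphi_t\})=\frac1n\sum_uI(W_{\varphi_t};Z_u^t\mid W_A)\ge1-R_t.$$
So the refresh changes $\Phi$ by at most $-\min\{a_t,T\}+TR_t$.

*Cache update.* Since $Z_u^{t+1}$ is a function of $(Z_u^t,X_t)$, we have $\psi_{t+1}\le\psi_t+R_t$. So $\Phi$ grows by at most $TR_t$.

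*Clock.* All ages grow at unit speed, so $d\Phi/ds=\psi_{t+1}(\emptyset)-\psi_{t+1}(B(s))$ almost everywhere. Here $\psi_{t+1}(\emptyset)\le h$.

Summing these changes yields $\sum_t\min\{a_t,T\}\le2TR+h\Lambda-\Psi$.

Between consecutive refreshes of a file, the later one in slot $t$, the file is tracked for time $\min\{a_t,T\}$. After its last refresh it is tracked for time at most $T$. We charge this to its first refresh, where $a_t=\infty$. Hence $\int|B(s)|\,ds\le\sum_t\min\{a_t,T\}$, and (4) follows.

### B. Proof of (5)

We attach windows to the tickets and bound the number of minimal windows by Lemma 3. We then show that each minimal window accounts for few tickets.

**Step 1: separation.** Suppose $(f,\lambda,\ell)$ is issued before $(f,\lambda',\ell')$. Then
$$1/\Gamma\le\ell/\ell'\le\Gamma\quad\Longrightarrow\quad\lambda'-\lambda\ge4\ell'.\tag{8}$$
Otherwise, by (1), the first ticket would have value at least $1/(4\kappa\ell')$ when the second is issued, so $f\notin U(\ell')$. In particular:

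$(*)$ *For a given file, scale $\ell$ and point $x$, at most one ticket has $|\lambda-x|<2\ell$.*

**Step 2: crowded tickets.** If $\gamma^2\ge\log_22n$, we call no ticket crowded. Otherwise $M\le\gamma^2$. In that case, call a ticket *small for* $(\lambda,\ell)$ if its scale is at most $\ell/\Gamma$ and its stamp is within $3\ell$ of $\lambda$. Call $(f,\lambda,\ell)$ *crowded* if $f$ has more than $72\gamma$ tickets that are small for $(\lambda,\ell)$.

We count the tickets, over all files, that are small for $(\lambda,\ell)$. A batch of them, with stamp $\lambda'$ and scale $\ell'$, satisfies $[\lambda',\lambda'+\Gamma\ell']\subseteq[\lambda-3\ell,\lambda+4\ell]$. There are two kinds of such batches.

- Suppose no later slot has a stamp below $\lambda'+\ell'$. For these batches the intervals $[\lambda',\lambda'+\ell')$ are disjoint. So they contain at most $7\kappa\ell$ tickets in total.
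- Otherwise, for every $s\ge\lambda'+\ell'$, the batch was issued before the last slot with stamp below $s$. By (6), all tickets issued before that slot have total value at most $M$ at $s$. The value of each ticket in the batch integrates to $(\gamma\ln2)/\kappa$ over $[\lambda'+\ell',\lambda'+\Gamma\ell']$. So these batches contain at most $7\ell M\kappa/(\gamma\ln2)$ tickets.

Since $M\le\gamma^2$, the total is at most $18\gamma\kappa\ell$. A batch of scale $\ell$ has $\kappa\ell$ distinct files, so at most a quarter of its tickets are crowded.

**Step 3: windows.** Choose an offset $\theta$ uniformly in $[0,2^z)$, where $z$ is a large integer. For $w$ an integer power of two, possibly below $1$, let $\mathrm{cell}_w(\lambda)$ be the interval $[\theta+jw,\theta+(j+1)w)$, $j\in\mathbb Z$, that contains $\lambda$. Put $k=\lceil\log_2\gamma\rceil$, so that $2^k\ge\gamma$ and $4^k\le\Gamma^2$.

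For a ticket $(f,\lambda,\ell)$ and $0\le i\le k$, define
$$I_i=(\lambda-4^i\ell/8,\ \lambda],\qquad J_i=\mathrm{cell}_{16^i\ell}(\lambda).$$
Let $b$ be the integer with $\Gamma^b\le\ell<\Gamma^{b+1}$. Let $V$ be the half-open interval from the left end of $\mathrm{cell}_{\Gamma^{b+3}}(\lambda)$ to the right end of $\mathrm{cell}_{\Gamma^{b-1}}(\lambda)$. Then
$$V\subseteq(\lambda-\Gamma^3\ell,\ \lambda+\ell/\Gamma).\tag{9}$$

Call the ticket *usable* if it is not crowded, $I_i\subseteq J_i$ for all $i$, and $I_k\subseteq V$. The probability that some inclusion fails is at most $\sum_i4^{-i}/8+1/8\le7/24$. We can therefore fix $\theta$ so that at least $N_{\rm T}/3$ tickets are usable.

The windows of the usable tickets form $k+5$ families:

- For each $i$, the windows $J_i$ form a family *of index $i$*.
- For each residue of $b$ modulo $4$, the windows $V$ form a family *of index $k$*.

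Each family is laminar. This is clear for the $J_i$. Two windows $V$ with the same $b$ are disjoint or share their left end. If $b'\le b-4$, a window with parameter $b'$ lies in one cell of length $\Gamma^{b-1}$, while a window with parameter $b$ is a union of such cells.

In each family and for each file, *select* the inclusion-minimal windows of that file, with one ticket for each. Within a family, the selected windows of a file are disjoint.

**Step 4: entropy bound.** We claim that the number of selected tickets in a family of index $i$ is at most
$$(2+\kappa2^{-i})R+8\cdot2^{-i}\Psi+2N_{\rm E}.\tag{10}$$

The set $\{s:f\in B(s)\}$ is a union of intervals, at most one per entry of $f$. It contains no stamp of a ticket of $f$, since tickets go to untracked files. Every window contains the stamp of its ticket, so each of these intervals meets at most two selected windows of $f$. Discard the windows so met. This discards at most $2N_{\rm E}$ in total.

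Take an arithmetic progression with spacing $2^i/8$ and a uniformly random phase. Attach users to its points cyclically, in an independent uniformly random order. We apply Lemma 3, for each value of the randomness other than the library, to the following variables.

1. Each codeword $X_t$, with stamp $\Lambda_t$ and $B_e=\emptyset$. These contribute at most $R$.
2. For each point $s\in(\Lambda_t,\Lambda_{t+1}]$ with attached user $u$, the cache $Z_u^{t+1}$, with stamp $s$ and $B_e=B(s)$. These contribute $8\cdot2^{-i}\Psi$ on average.
3. Test codewords. For the batch of slot $t$, the interval $I_i$ contains exactly $2^i\ell_t$ points. Split the remaining selected tickets of the batch into at most $\lceil\kappa2^{-i}\rceil$ groups of size at most $2^i\ell_t$. A group has $r\le n$ distinct files. Apply Lemma 2 to these files and the users attached to the last $r$ points of $I_i$. Give the test codeword stamp $\Lambda_t$ and $B_e=\emptyset$. The test codewords contribute at most $(1+\kappa2^{-i})R$ on average.

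Consider a user attached to a point $s\in I_i$ for the batch of slot $t$. Its cache in slot $t$ is determined by its cache at $s$ and the codewords with stamps in $[s,\Lambda_t]$. If $s\le0$, we start from the empty cache instead. The test codeword then yields the file assigned to this user. All these variables have stamps in $I_i$, which lies inside the selected window. So Lemma 3 applies, and averaging gives (10).

**Step 5: counting.** Fix a file, and choose one point in each of its selected windows, including those discarded in Step 4. Let $P_i$ be the points from the family of the $J_i$, and $P_V$ those from the four other families. Put
$$P_{\ge i}=P_i\cup\dots\cup P_k\cup P_V,\qquad P^*=P_{\ge k}.$$
For every usable ticket of the file, $J_i$ meets $P_i$ and $V$ meets $P_V$. We show that the number of usable tickets of the file is at most
$$\sum_{i<k}(5i+6)|P_i|+76\gamma|P^*|.\tag{11}$$

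Put $c_i=2-2^{-i}$. For a usable ticket $(f,\lambda,\ell)$, let $i\le k$ be the largest index with $\mathrm{dist}(\lambda,P_{\ge i})\le c_i\ell$. It exists because $J_0$ has length $\ell$.

*Case $i<k$.* Assign the ticket to a point $x\in P_{\ge i}$ with $|x-\lambda|\le c_i\ell$. By maximality of $i$, we have $x\in P_i$. Maximality and the fact that $J_{i+1}$ meets $P_{i+1}$ give
$$2^{-i-1}\ell<\mathrm{dist}(x,P_{\ge i+1})<(16^{i+1}+2)\ell .$$
Given $x$ and $i$, this leaves at most $5i+6$ scales. By $(*)$, each scale contributes at most one ticket.

*Case $i=k$, and some $x\in P^*$ lies in $(\lambda-2\ell,\lambda+\ell/\Gamma]$.* Assign the ticket to $x$. If $(f,\lambda,\ell)$ and a later ticket $(f,\lambda',\ell')$ are both assigned to $x$ in this way, then $\lambda'-\lambda<2\ell'+\ell/\Gamma$. By (8), their scales must differ by a factor greater than $\Gamma$.

All scales lie in $[1,n]$. So if $\gamma^2\ge\log_22n$, at most $\gamma+1$ tickets are assigned to $x$. Otherwise, consider the assigned ticket of largest scale. All the others are small for it, and it is not crowded. In both situations at most $73\gamma$ tickets are assigned to $x$.

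*Case $i=k$, and there is no such point.* The first point $x\in P^*$ to the right of $\lambda$ then satisfies $x<\lambda+2\ell$. Assign the ticket to $x$. Since $V$ meets $P^*$, (9) shows that $x$ has a predecessor $x'$ in $P^*$, and that
$$2\ell<x-x'<(\Gamma^3+2)\ell .$$
Given $x$, this leaves at most $3\gamma$ scales, hence at most $3\gamma$ tickets by $(*)$. This proves (11).

**Step 6: summation.** Sum (11) over the files and apply (10). The family of index $i<k$ has weight $5i+6$, and each of the five families of index $k$ has weight $76\gamma$.

Since $k\le\gamma$ and $k(k-1)/2\le\gamma$, the weights sum to at most $391\gamma$. The weights multiplied by $2^{-i}$ sum to at most $22+380=402$. Hence
$$N_{\rm T}/3\le(782\gamma+402\kappa)R+3216\Psi+782\gamma N_{\rm E}.$$
As $\gamma\le\kappa$, this implies (5). ∎

## Appendix D: Proof of Theorem 3

Fix any code as in Section IV. Its caches start empty, so its codewords determine every requested file. The number of distinct requested files is therefore at most $R$.

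While the clock runs, put
$$d(s)=\sum_{f\in B(s)}\delta(a_f),\qquad\Delta(s)=|B(s)|-h+2v(s),$$
and let $\bar\Delta=\int\Delta\,ds$. The clock runs only while $\mu>M$. By (2), this gives $|B|-M+v>d/2$, and hence $\Delta\ge d/2$.

We also have $\Delta\ge g$. If $v>1$, this follows from $\Delta=(|B|-M+v)+(M-h)+v$. If $v\le1$, then $\mu>M$ forces $|B|\ge M+1$. Consequently
$$d\le2\Delta,\qquad\eta|B|\le g+(|B|-M)^+\le2\Delta.\tag{12}$$

For finite $a$ we have $\delta(a)\le\int_0^{\min\{a,T\}}(\delta(y)+\eta)\,dy$. Moreover, $\delta=1$ on $[T-\gamma,T]$. So each entry of a file, other than its first, is preceded by a separate contribution $\gamma$ to $\int d\,ds$. Counting first refreshes separately and using (12), we obtain
$$\sum_t\delta_t\le R+\int(d+\eta|B|)\,ds\le R+4\bar\Delta,\qquad\gamma N_{\rm E}\le\gamma R+2\bar\Delta.\tag{13}$$

By (1), the value of a ticket integrates to at most $(1+\ln(4\Gamma^2))/\kappa\le4\gamma/\kappa$. Thus $2\int v\,ds\le N_{\rm T}/(4C_1)$. Combining (4), (5) and (13),
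$$\bar\Delta+\Psi\le2TR+\frac{N_{\rm T}}{4C_1}\le2TR+\frac14\big(\kappa R+\Psi+\gamma R+2\bar\Delta\big).$$
It follows that $\bar\Delta+\Psi\le(4T+\kappa)R=O(TR)$.

Since $\kappa/\gamma$ is a universal constant, (13) and (5) now show that every term in (3) is $O(TR)$. Finally, $T\le\ln(2M/g)+\gamma$. Taking the infimum over codes proves the theorem. ∎

## Appendix E: Proof of Theorem 4

Suppose a user requests a uniform file among $m_0>M$ files, independently of the past. If $Z$ is its cache, the expected cost of the slot is at least
$$\frac1{m_0}\sum_{f\le m_0}H(W_f\mid Z)\ge\frac{m_0-M}{m_0}.\tag{14}$$
Letting all users make the same such request, with $m_0=2M$, gives $\rho^*\ge1/2$. Next take the one-user sequence of Appendix F and copy it to all users. This gives $\rho^*\ge\frac12\ln(1+\frac{h-1}{2g})$. Since $M/g=1+(h-1)/g$, the two bounds yield the logarithmic term.

For the square-root term we may assume $n\ge2$. Put
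$$L=\lfloor\log_2n\rfloor,\qquad G=\lceil4M/L\rceil,\qquad r=\lfloor\sqrt{h/G}\rfloor,\qquad q=\frac r{4L}\le1 .$$
Then $h/G\ge\frac h{5M}\min\{M,L\}$. As $\rho^*\ge1/2$, it suffices to prove $\rho^*\ge r/60$ when $r\ge1$.

**The sequence.** There are $2^L$ *stages*, each with $G$ files of its own. This uses $G2^L\le5Mn$ files. Consider each dyadic interval $J$ of $2^{i+1}$ stages, $0\le i<L$, with left half $J^-$ and right half $J^+$. Each such $J$ is *called* independently with probability $q$.

A call takes place in the last stage of $J$ and lasts $G$ slots. In its $j$-th slot, the set of requested files consists of the $j$-th file of each stage in $J^-$. These are $2^i\le n$ files, and surplus users repeat one of them. Intervals ending in the same stage take their turns in order of increasing length. The requests in every slot are permuted uniformly.

Summed over all $J$, the halves $J^-$ contain $LG2^{L-1}$ files, counted with multiplicity.

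**The benchmark.** A called interval is *light* if fewer than $r$ called intervals strictly contain it. The benchmark sends a file uncoded at its first request and in every call that is not light.

For each light $J$, it keeps the files of $J^-$ from their first request until the call of $J$ ends. User $u$ keeps the bits with $\xi_u\le\min\{1,r2^{-i}\}$. This takes memory at most $Gr$. All intervals in use contain the current stage, so they are nested and there are at most $r$ of them. The total memory is at most $Gr^2\le h$.

By Lemma 1, a slot of a light call costs at most $2^i/r$, apart from first requests. A called interval fails to be light with probability at most $\binom Lrq^r\le(e/4)^r\le1/r$. Therefore
$$\mathbb E\,\mathrm{OPT}_h\le G2^L+qLG2^{L-1}\cdot\frac2r=\frac54G2^L.\tag{15}$$

**The online code.** Fix any code with cache size $M$, and let $\bar R$ be its expected cost. Attach distinct, uniformly random users to the stages. We apply Lemma 3 with the stage numbers as stamps and all $B_e=\emptyset$. The variables of a stage are:

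1. the cache of the attached user at the start of the stage;
2. the codewords actually sent in the stage;
3. for each $J$ ending in the stage, the $G$ codewords that would be sent if $J$ were called at its turn, using fresh permutations;
4. for each of these hypothetical slots, the test codeword of Lemma 2 for its $2^i$ files and the $2^i$ users attached to $J^+$.

Whether $J$ is called is independent of everything before its turn. So item 3 has total expected length $\bar R/q$, and so does item 4.

The variables with stamps in $J^+$ determine the caches of the users attached to $J^+$ throughout the hypothetical call of $J$. With the test codewords, they determine all files of $J^-$.

The windows $J^+$ are laminar. If a stage lies in the left halves of both $J\subsetneq\tilde J$, then $J\subseteq\tilde J^-$, so $J^+$ and $\tilde J^+$ are disjoint. Lemma 3 now gives
$$LG2^{L-1}\le M2^L+(1+2/q)\bar R .$$
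Since $M\le LG/4$, we get $\bar R\ge\frac q3\cdot\frac{LG2^L}4=rG2^L/48$.

This argument holds for any initial cache contents. Independent repetitions of the sequence therefore eliminate the additive constant in Definition 2. Comparison with (15) gives $\rho^*\ge r/60$.

Every random sequence used in this appendix is invariant in law under permuting the requests in each slot. This proves the last statement of the theorem. ∎

## Appendix F: Proof of Theorem 5

Run a separate copy of TRC, with $n=1$, for each user. The one-user benchmark for the requests of any single user is at most $\mathrm{OPT}^{\rm cl}_h(\sigma)$. Theorem 3 then gives the upper bound.

For the lower bound we adapt the standard random-request argument for paging [10], [11]. Let $2\le h\le M$, and use $m_0=M+g\le2M$ files. Initially every user's current request is file $1$.

In each *round* the users take turns. During its turn, a user draws a fresh uniform request in every slot, while the others repeat their current requests. The turn ends when these draws, together with the request the user held at the start of the round, comprise $h$ distinct files. The expected length of a turn is
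$$\sum_{j=1}^{h-1}\frac{m_0}{m_0-j}\ge m_0\ln\frac{m_0}{2g}.$$
By (14), every online scheme pays at least $ng\ln(m_0/(2g))$ per round on average.

Each user needs exactly $h$ files in a round, and the clairvoyant benchmark stores those files. In the first round it sends all $m_0$ files. At the start of each later round it sends $m_0-h=2g-1$ parity files of a systematic MDS code. Every user then recovers all $m_0$ files and keeps the $h$ that it needs next. Letting the number of rounds grow gives
$$\rho^{\rm cl}\ge\frac n2\ln\Big(1+\frac{h-1}{2g}\Big).$$
For $h\ge\max\{2,M/2\}$ we have $h-1\ge M/4$, so this is $\Omega(n\log(2M/g))$. ∎
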